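\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\begin{document}

\title{On the two-qubit spin models solvable in square radicals: all families with seven or more parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the two-qubit spin models solvable in square radicals}
\institute{}
\maketitle

\begin{abstract}
Two spins 1/2 in arbitrary magnetic fields are considered, with Heisenberg, Dzyaloshinsky-Moriya, and Kaplan-Shekhtman-Entin-Wohlman-Aharony interactions. Yurischev found fifteen seven-parameter families of such Hamiltonians whose energies require only square radicals. We determine all linear families with this property that have at least seven parameters, without assuming any symmetry. Up to a unitary transformation, the maximal ones are five families with 10, 9, 8, 8, and 7 parameters and a continuous series of inequivalent seven-parameter families. In particular, ten parameters is the exact maximum. For families spanned by products of Pauli matrices we solve the problem in every dimension and obtain exactly 106 maximal families. We also express in square radicals the thermal concurrence of a ten-parameter model whose generic Gibbs state is not locally equivalent to an X state.
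\end{abstract}

%======================================================================
\section{Introduction}
\label{sect:intro}
Spin-orbit coupling adds two cross terms to the Heisenberg exchange of a pair of spins. One is the antisymmetric Dzyaloshinsky-Moriya (DM) interaction \cite{D58,M60}, and the other is the symmetric Kaplan-Shekhtman-Entin-Wohlman-Aharony (KSEA) interaction \cite{K83,SEA92}. Together with the local fields, this gives a Hamiltonian with fifteen parameters and a general quartic secular equation. Analytical work on thermal quantum correlations therefore depends on finding subfamilies for which the quartic reduces to quadratic equations.

Yurischev \cite{Y20} obtained fifteen such families, of seven parameters each, by requiring commutation with a product of Pauli matrices. Nine of them are locally equivalent to the X model, and the Gibbs states of the other six are separable. Fedorova and Yurischev \cite{FY21} then found four nine-parameter models, which however lead to cubic equations. Other solvable examples come from the study of four-level dynamics. The seven-dimensional subalgebras of $su(4)$ and its ten-dimensional subalgebra $so(5)$ were used by Rau and coworkers \cite{RSU05,UR08}. Closed-form exponentials for several structured classes in $su(4)$ were given by Ramakrishna and Zhou \cite{RZ06}, and algebraic solutions based on squaring the Hamiltonian by Bernardini and da Rocha \cite{BR25}. These works provide sufficient conditions for solvability.

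Two lines of work in algebraic geometry are also close to our subject. Complex linear spaces of skew $6\times6$ matrices with zero Pfaffian were studied in \cite{MM05,C21} and classified by B\"ohning and von Bothmer \cite{BB22}. They are the complex counterpart of the first of the three cases met below. Hels\o\ \cite{H19} considered symmetric $4\times4$ matrices of linear forms whose determinant is singular along a quadric, and a Hermitian version of this situation is our third case.

Here we find all linear families with at least seven parameters that are solvable in square radicals. To our knowledge, the completeness of the list, the resulting bound of ten parameters, and the quaternion families of Sect.~\ref{sect:quat} are new. We claim no novelty for the solvability of the models in Sect.~\ref{sect:sym}.

The paper is arranged as follows. Section~\ref{sect:H} reduces the problem to three types of secular equation. Sections~\ref{sect:sym} and \ref{sect:quat} present the models, and Sects.~\ref{sect:I}--\ref{sect:III} show, type by type, that there are no others. The classification is stated in Sect.~\ref{sect:class}. Thermal entanglement is calculated in Sect.~\ref{sect:ent}, and Sect.~\ref{sect:concl} contains a summary and open questions.

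%======================================================================
\section{Hamiltonian and secular equation}
\label{sect:H}
The general traceless Hamiltonian of two qubits is
\begin{equation}
\label{eq:H}
 H={\bf B}_1\!\cdot\vec\sigma_1+{\bf B}_2\!\cdot\vec\sigma_2
 +\sum_{\alpha,\beta}J_{\alpha\beta}\,\sigma_1^\alpha\sigma_2^\beta ,
\end{equation}
where the Heisenberg, DM, and KSEA constants are collected in the matrix
\begin{equation}
 J=\begin{pmatrix}
 J_x&\Gamma_z+D_z&\Gamma_y-D_y\\
 \Gamma_z-D_z&J_y&\Gamma_x+D_x\\
 \Gamma_y+D_y&\Gamma_x-D_x&J_z
 \end{pmatrix}.
\end{equation}
The Gibbs state is $\rho=e^{-H/T}/Z$. It is insensitive to a shift of energy, so we identify every Hermitian matrix with its traceless part.

A {\em family} is a real linear space $V$ of Hamiltonians. We write its elements as $H(x)$, with linear coordinates $x\in\mathbb R^d$, and call $d$ the number of parameters. Two families are {\em equivalent} if a fixed unitary transformation, not necessarily local, takes one to the other. A family is {\em solvable} if the roots of
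\begin{equation}
 F(t)=\det(t-H)=t^4-st^2-rt+f,
\end{equation}
where $s=\frac12\Tr H^2$, $r=\frac13\Tr H^3$, and $f=\det H$, lie in a field obtained from $\mathbb C(x)$ by finitely many successive adjunctions of square roots.

Let $E_1,\dots,E_4$ be the energies. The resolvent cubic is
\begin{equation}
\label{eq:R}
 R(z)=\prod_{j=2}^4\bigl[z-(E_1+E_j)^2\bigr]=z^3-2sz^2+(s^2-4f)z-r^2 .
\end{equation}
For a solvable family its roots lie in an extension whose degree is a power of two. Hence $R$ is reducible and has a root $q\in\mathbb C(x)$. This root is a polynomial, because $R$ is monic. For real $x$ it obeys $0\le q(x)\le{\rm const}\,|x|^2$, so it is a nonnegative quadratic form.

Suppose $r\not\equiv0$. Then $q\not\equiv0$, and the equation $R(q)=0$ shows that $q$ divides $r^2$ and that
\begin{equation}
\label{eq:Fq}
 F(t)=\Bigl(t^2+\frac{q-s}2\Bigr)^2-q\Bigl(t+\frac r{2q}\Bigr)^2 .
\end{equation}
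If $q=4\ell^2$ for a linear form $\ell$, then $\ell$ divides $r$ and (\ref{eq:Fq}) is a difference of two squares of polynomials. If $\rank q\ge2$, then $q$ is irreducible over $\mathbb R$, so $r=q\ell$ with a linear form $\ell$. In that case we put $m=t+\ell/2$ and $\delta=\ell^2/4+(q-s)/2$. Thus every solvable family is of at least one of the following types.

\medskip\noindent
{\bf Type I.} The spectrum is symmetric about zero, that is, $r\equiv0$.

\medskip\noindent
{\bf Type II.} For a linear form $\ell\not\equiv0$ and nonnegative quadratic forms $q_1,q_2$,
\begin{equation}
\label{eq:II}
 F(t)=\bigl[(t-\ell)^2-q_1\bigr]\bigl[(t+\ell)^2-q_2\bigr].
\end{equation}

\noindent
{\bf Type III.} For a linear form $\ell\not\equiv0$ and quadratic forms $\delta\not\equiv0$ and $q\ge0$, with $\rank q\ge2$, we have $r=q\ell$, and the matrix $M=H+\ell/2$ satisfies
\begin{equation}
\label{eq:III}
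 \det(m-M)=(m^2-\ell m+\delta)^2-qm^2 .
\end{equation}

\noindent
All these forms are real. The case $\delta\equiv0$ has been omitted from type III because the energies are then $\ell/2\pm\sqrt q$, $-\ell/2$, $-\ell/2$, which is type II. Conversely, each type is solvable. In particular, the roots of (\ref{eq:III}) are
\begin{equation}
\label{eq:roots}
 m=\tfrac12\Bigl[\ell+\epsilon\sqrt q\pm\sqrt{(\ell+\epsilon\sqrt q)^2-4\delta}\,\Bigr],
 \qquad\epsilon=\pm1 .
\end{equation}

The fifteen families of \cite{Y20} are of type II. All of them are equivalent to the block-diagonal family
\begin{equation}
\label{eq:X7}
 {\cal X}_7:\quad H=(\ell+{\bf u}\cdot\vec\sigma)\oplus(-\ell+{\bf v}\cdot\vec\sigma),
 \qquad r=2\ell\,(|{\bf u}|^2-|{\bf v}|^2).
\end{equation}

%======================================================================
\section{Models with a symmetric spectrum}
\label{sect:sym}
Multiplication of Pauli matrices gives
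\begin{equation}
\label{eq:r}
 r=8\,({\bf B}_1^tJ\,{\bf B}_2-\det J).
\end{equation}
Both terms vanish on each of the following families, where the subscript is the number of parameters and all constants not mentioned are free:
\begin{align}
 {\cal F}_{10}:&\quad B_2^x=B_2^y=0,\quad J_z=0,\quad \Gamma_x=-D_x,\quad\Gamma_y=D_y;\\
 {\cal F}_{9}:&\quad B_1^z=B_2^z=0,\quad J_x=J_y=D_z=\Gamma_z=0;\\
 {\cal F}_{8}:&\quad B_1^z=0,\quad J_{x\beta}=J_{y\beta}=0\quad(\beta=x,y,z).
\end{align}
The first is the $so(5)$ family \cite{UR08}. The second is an Ising dimer with arbitrary transverse fields and four independent couplings $D_x,D_y,\Gamma_x,\Gamma_y$.

The energies follow by squaring the Hamiltonian (cf.~\cite{BR25}). One has $H^2=s/2+2W$, where $W$ has the form (\ref{eq:H}) with ${\bf B}_1$, ${\bf B}_2$, $J$ replaced by $J{\bf B}_2$, $J^t{\bf B}_1$, ${\bf B}_1{\bf B}_2^t-{\rm cof}\,J$. Here ${\rm cof}\,J$ is the matrix of cofactors. When $r=0$, the traceless matrix $W$ has double eigenvalues $\pm\eta$. The energies are therefore $\pm E_+$ and $\pm E_-$, with
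\begin{align}
\label{eq:Epm}
 E_\pm^2&=|{\bf B}_1|^2+|{\bf B}_2|^2+\|J\|^2\pm2\eta,\\
 \eta^2&=|J{\bf B}_2|^2+|J^t{\bf B}_1|^2+\|{\bf B}_1{\bf B}_2^t-{\rm cof}\,J\|^2,\nonumber
\end{align}
where $\|\cdot\|$ is the Frobenius norm.

%======================================================================
\section{Models with quaternion couplings}
\label{sect:quat}
Consider a Hermitian matrix built of $2\times2$ blocks,
\begin{equation}
\label{eq:block}
 M=\begin{pmatrix}P&Y\\Y^\dagger&0\end{pmatrix},\qquad S=YY^\dagger .
\end{equation}
Its secular polynomial equals $\det(m^2-mP-S)$, that is,
\[
 m^4-m^3\Tr P+m^2(\det P-\Tr S)+m\Tr(S\adj P)+\det S,
\]
where $\adj$ denotes the adjugate matrix. This coincides with (\ref{eq:III}) if and only if
\begin{equation}
\label{eq:lq}
 \ell=\tfrac12\Tr P,\qquad q=\ell^2+2\delta-\det P+\Tr S,
\end{equation}
and
\begin{equation}
\label{eq:cond}
 \det S=\delta^2,\qquad \Tr\bigl[(S+\delta)\adj P\bigr]=0 .
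\end{equation}

Two solutions are provided by the quaternion matrices $Q=y_0-i{\bf y}\cdot\vec\sigma$, with real $y_0$ and ${\bf y}$. They satisfy $QQ^\dagger=w$, where $w=y_0^2+|{\bf y}|^2$.

In the first solution, $Y=Q$ and $\delta=-w$, while $P=2(h+{\bf b}\cdot\vec\sigma)$ is arbitrary. This is the eight-parameter family
\begin{equation}
\label{eq:Q8}
 {\cal Q}_8:\quad M=(1+\sigma_1^z)(h+{\bf b}\cdot\vec\sigma_2)+y_0\sigma_1^x
 +\sigma_1^y\,{\bf y}\cdot\vec\sigma_2 ,
\end{equation}
with $\ell=2h$ and $q=4|{\bf b}|^2$.

For the second solution we fix a number $\kappa>0$ and take
\begin{equation}
\label{eq:Q7}
 {\cal Q}_7(\kappa):\quad P=a(\kappa+\sigma_z)+b\sigma_x+c\sigma_y,\qquad Y=(\kappa+\sigma_z)Q .
\end{equation}
The seven parameters are $a,b,c,y_0,{\bf y}$. In terms of spins,
\begin{align}
 M={}&\tfrac12(1+\sigma_1^z)(\kappa a+b\sigma_2^x+c\sigma_2^y+a\sigma_2^z)
 +\sigma_1^y(y_z+\kappa\,{\bf y}\cdot\vec\sigma_2)\nonumber\\
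 &+\sigma_1^x(\kappa y_0-y_y\sigma_2^x+y_x\sigma_2^y+y_0\sigma_2^z).
\end{align}
With $\delta=(1-\kappa^2)w$ we have $\det S=\delta^2$ and $S+\delta=2w(1+\kappa\sigma_z)$. Since $\adj P=a(\kappa-\sigma_z)-b\sigma_x-c\sigma_y$, the conditions (\ref{eq:cond}) hold, and
\begin{equation}
\label{eq:Q7q}
 \ell=\kappa a,\qquad q=a^2+b^2+c^2+4w .
\end{equation}
The eigenvalues in both models are given by (\ref{eq:roots}). Note that ${\cal Q}_7(1)$ consists of all Hermitian matrices that vanish outside the first row and column.

We shall need the following characterization of quaternions.

\begin{lemma}
\label{lem:quat}
Let $\cal Y$ be a real linear space of complex $2\times2$ matrices, $\dim{\cal Y}\ge3$, such that $YY^\dagger$ is scalar for every $Y\in\cal Y$. Then ${\cal Y}U$ consists of quaternion matrices for some unitary $U$.
\end{lemma}
\begin{proof}
Choose $U$ so that $1\in{\cal Y}U$. Applying the hypothesis to $1+Y$ shows that $Y+Y^\dagger$ is scalar for $Y\in{\cal Y}U$. Hence ${\cal Y}U=\mathbb R\oplus i\cal A$, where $\cal A$ is a space of Hermitian matrices with scalar squares. Each such matrix is scalar or traceless. A linear space covered by two subspaces lies in one of them, and $\dim{\cal A}\ge2$, so all matrices in $\cal A$ are traceless. \qed
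\end{proof}

%======================================================================
\section{Group-theoretical view on the families of type I}
\label{sect:I}
We use the standard isomorphism $su(4)\cong so(6)$. Assign to $iH/2$ the real skew $6\times6$ matrix $A$ with
\begin{equation}
\label{eq:A}
 (A_{23},A_{31},A_{12})={\bf B}_1,\quad (A_{56},A_{64},A_{45})={\bf B}_2,\quad
 A_{\alpha,3+\beta}=J_{\alpha\beta}.
\end{equation}
This map preserves commutators, so the unitary transformations of $H$ correspond exactly to the $SO(6)$ rotations of $A$. Equation~(\ref{eq:r}) becomes $r=8\,{\rm Pf}A$. A family of type I is thus a space of degenerate skew forms on $\mathbb R^6$.

Over $\mathbb C$ such spaces are classified in \cite{BB22}. We need real subspaces in the conclusion, and give a direct proof in our range of dimensions.

\begin{lemma}
\label{lem:pf}
Let $V$ be a real space of degenerate skew forms on $\mathbb R^6$, $\dim V\ge7$. Then one of the following holds:
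\begin{itemize}
\item[(a)] the forms have a common nonzero null vector;
\item[(b)] they vanish on a common four-dimensional subspace;
\item[(c)] there are subspaces $L_2\subset L_5$, of dimensions two and five, such that $A(L_2,L_5)=0$ for all $A\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
We use three classical facts; for the last two see, e.g., \cite{PW01}. The nonzero matrices of a linear space of matrices of rank at most one have a common kernel or a common image. The elements of a linear space of decomposable 2-forms have a common factor or lie in $\Lambda^2$ of a three-dimensional space. A smooth conic cut by a plane on the Klein quadric parametrizes one ruling of a smooth quadric surface.

By the second fact, a space of forms of rank at most two has dimension at most five. So $V$ contains a form $\pi_0$ of rank four. Take a basis $e_1,\dots,e_6$ with $e_5,e_6$ in its kernel, and let $\cal E$ be the span of the dual vectors $e^1,\dots,e^4$. Write
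\[
 A=\pi+\xi_1\wedge e^5+\xi_2\wedge e^6+h\,e^5\wedge e^6,\qquad
 \pi\in\Lambda^2{\cal E},\quad \xi_1,\xi_2\in{\cal E}.
\]
Degeneracy means $h\,\pi\wedge\pi=2\,\pi\wedge\xi_1\wedge\xi_2$. Replacing $A$ by $A+\tau\pi_0$ and taking the coefficient of $\tau^2$, we get $h=0$. Therefore
\begin{equation}
\label{eq:pxx}
 \pi\wedge\xi_1\wedge\xi_2=0\quad\hbox{on }V .
\end{equation}

Let ${\cal C}\subset{\cal E}\oplus{\cal E}$ be the space of the pairs $(\xi_1,\xi_2)$, let $V'$ be the kernel of $V\to\cal C$, and let $\Omega$ be the span of all $\xi_1\wedge\xi_2$. Adding elements of $V'$ in (\ref{eq:pxx}) shows that $V'\subset\Omega^\perp$ with respect to the wedge product. In particular, the nondegenerate quadratic form $\pi_0\wedge\xi_1\wedge\xi_2$ on the eight-dimensional space ${\cal E}\oplus{\cal E}$ vanishes on $\cal C$. Since $7\le\dim V\le\dim{\cal C}+6-\dim\Omega$, we obtain
\[
 \dim\Omega<\dim{\cal C}\le4 .
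\]
Moreover, the quadratic form $\omega\wedge\omega$ on $\Omega$ is zero or has rank three. Otherwise it would be a product of two nonzero complex linear forms, one of which would vanish on all $\xi_1\wedge\xi_2$, and hence on $\Omega$. We now consider the four values of $\dim\Omega$, changing the bases of $\cal E$ and of $\langle e_5,e_6\rangle$ when needed.

If $\Omega=0$, the first fact gives either $\xi_2\equiv0$ or $\xi_1,\xi_2\in\mathbb Re^1$. The former is (a). The latter is (c), with $L_2=\langle e_5,e_6\rangle$ and $L_5=\langle e_2,\dots,e_6\rangle$.

If $\dim\Omega=1$, we may take $\Omega=\mathbb R\,e^1\wedge e^2$. Then $\xi_1,\xi_2\in\langle e^1,e^2\rangle$ generically, hence always, and (\ref{eq:pxx}) gives $\pi_{34}\equiv0$. So (b) holds for $\langle e_3,\dots,e_6\rangle$.

If $\dim\Omega=2$, all its elements are decomposable, so $\Omega=e^1\wedge\langle e^2,e^3\rangle$. The vectors $\xi_1,\xi_2$ lie in $\langle e^1,e^2,e^3\rangle$ and are proportional modulo $e^1$. They do not stay on a fixed line modulo $e^1$, since $\dim\Omega=2$. By the first fact we may therefore take
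\[
 \xi_1=\beta_1e^1+\beta_2e^2+\beta_3e^3,\qquad\xi_2=\alpha e^1,
\]
where $\alpha\not\equiv0$ and the linear forms $\beta_2,\beta_3$ are independent. Equation~(\ref{eq:pxx}) reads $\beta_2\pi_{34}=\beta_3\pi_{24}$. Hence $\pi_{24}=\lambda\beta_2$ and $\pi_{34}=\lambda\beta_3$ with a real constant $\lambda$. Then (c) holds for $L_2=\langle e_4-\lambda e_5,e_6\rangle$ and $L_5=\langle e_2,\dots,e_6\rangle$.

Finally, suppose $\dim\Omega=3$, so that $\dim{\cal C}=4$. The form $\omega\wedge\omega$ cannot vanish on $\Omega$, for then $\pi_0\in\Omega^\perp=\Omega$ and $\pi_0\wedge\pi_0=0$. So it has rank three. By the third fact, the linear spaces ${\cal E}_1=\{\xi_1\}$ and ${\cal E}_2=\{\xi_2\}$ lie on a nondegenerate quadric cone in $\cal E$ and have dimensions at most two. It follows that both are planes, ${\cal C}={\cal E}_1\oplus{\cal E}_2$, and $\Omega={\cal E}_1\wedge{\cal E}_2$. This space is three-dimensional only if the planes meet in a line. But then $\Omega=\Lambda^2({\cal E}_1+{\cal E}_2)$, on which $\omega\wedge\omega$ vanishes. The case $\dim\Omega=3$ is therefore impossible. \qed
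\end{proof}

Rotations act transitively on the subspaces and flags in this lemma. In the coordinates (\ref{eq:A}), we can move the null vector to axis 6, or the four-dimensional subspace to the span of axes 1, 2, 4, 5. In case (c) we can move $L_2$ to the span of axes 1, 2 and $L_5$ to the span of all axes except 3. These are the defining conditions of the models in Sect.~\ref{sect:sym}. {\em So a family of type I with $d\ge7$ is equivalent to a subfamily of ${\cal F}_{10}$, ${\cal F}_9$, or ${\cal F}_8$.}

%======================================================================
\section{Families of type II}
\label{sect:II}
The factorization (\ref{eq:II}) does not by itself imply a conserved quantity, as ${\cal Q}_7(1)$ shows. The next lemma gives a condition under which it does.

\begin{lemma}
\label{lem:gap}
If (\ref{eq:II}) holds and $q_1(x_0)=q_2(x_0)=0$ for some $x_0\ne0$, then $H(x_0)$ commutes with the whole family. The family is then equivalent to a subfamily of ${\cal X}_7$.
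\end{lemma}
\begin{proof}
Since $H(x_0)\ne0$, we can rescale $x_0$ so that $\ell(x_0)=1$. Then $H(x_0)=2\Pi-1$ with a projector $\Pi$ of rank two. Near $x_0$ the two largest energies are $\ell\pm\sqrt{q_1}$, and they are separated from the others. Ky Fan's maximum principle \cite{F49} gives $\Tr\Pi H(x)\le2\ell(x)$ there, with equality only if $\Pi$ is their spectral projector. The difference of the two sides is linear and vanishes at the interior point $x_0$, so it vanishes identically. Hence $\Pi$ commutes with $H(x)$ near $x_0$, and by linearity everywhere. \qed
\end{proof}

Let $d\ge7$. If $q_1$ and $q_2$ both have rank at most three, their kernels meet nontrivially and Lemma~\ref{lem:gap} applies. Otherwise we may assume $\rank q_1\ge4$. In this section we put $M=H-\ell$, so that
\[
 \det(t-M)=F_1F_2,\qquad F_1=t^2-q_1,\qquad F_2=(t+2\ell)^2-q_2 .
\]
The Klein-Nagata theorem states that the quotient of a complex polynomial ring by a quadratic form of rank at least five is a unique factorization domain (\cite{H77}, Ex.~II.6.5). We work in the graded ring $\mathbb C[t,x]/(F_1)$.

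The cubic matrix $G=\adj(t-M)$ has rank one over this ring. Indeed, its $2\times2$ minors are multiples of $\det(t-M)$, and its trace $2tF_2$ is nonzero because $\ell\not\equiv0$. Therefore $G_{ij}=g\,u_iu'_j$, where $g,u,u'$ are homogeneous and neither vector has a common factor in its entries. Transposing $G$ is the same as conjugating its coefficients, so $u'$ is a constant multiple of the conjugate of $u$. Thus $\deg g+2\deg u=3$.

We also have $(t-M)u=0$, which is impossible for a constant $u\ne0$. Hence $u=te+u_1(x)$, with a constant vector $e$ and a linear $u_1$. For degree reasons, the polynomial vector $(t-M)u$ equals $F_1$ times a constant vector. Comparing the powers of $t$, we find $u_1=Me$, so that $e\ne0$, and
\begin{equation}
\label{eq:Me}
 M(x)^2e=q_1(x)\,e .
\end{equation}

Take the first basis vector along $e$ and write
\[
 M=\begin{pmatrix}a&v^\dagger\\v&\Theta-a\end{pmatrix},\qquad v\in\mathbb C^3 .
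\]
Equation~(\ref{eq:Me}) says that $q_1=a^2+|v|^2$ and $\Theta v=0$. By polarization,
\begin{equation}
\label{eq:pol}
 \Theta(x)v(x')+\Theta(x')v(x)=0 .
\end{equation}
Let $k$ be the complex dimension of the span of all $v(x)$. Since $\rank q_1\ge4$, we have $k\ge2$. If $v(x')=0$, the Hermitian matrix $\Theta(x')$ annihilates this span. Therefore
\[
 d\le2k+1+(3-k)^2 .
\]
The bound is six for $k=2$. Hence $k=3$ and $d=7$, the vector $v$ runs through all of $\mathbb C^3$, and $\Theta$ is a real-linear function of $v$. By (\ref{eq:pol}), $\Theta(v)v'=-\Theta(v')v$, so $\Theta(iv)=i\Theta(v)$. Both $\Theta(iv)$ and $\Theta(v)$ are Hermitian, which forces $\Theta=0$. The matrix $M+a$ then vanishes outside its first row and column.

{\em So a family of type II with $d\ge7$ is equivalent to ${\cal X}_7$ or to ${\cal Q}_7(1)$.}

%======================================================================
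\section{Families of type III}
\label{sect:III}
Let (\ref{eq:III}) hold and $d\ge7$. We first show that $\delta$ is semidefinite. Where $\delta\ne0$, define
\[
 \Phi=M-\ell+\delta M^{-1}.
\]
This Hermitian matrix commutes with $H$, and (\ref{eq:III}) gives $\Phi^2=q$. Because $\det M=\delta^2$, the matrix $\delta\Phi=\delta(M-\ell)+\adj M$ is a cubic polynomial in $x$. Its operator norm is $|\delta|\sqrt q$, so it vanishes on the real cone $\delta=0$.

Suppose that $\delta$ is indefinite. It then divides every polynomial vanishing on this cone, and so $\Phi$ is linear in $x$. The matrices $\Phi(x)$ are spanned by $p=\rank q$ anticommuting Hermitian involutions on $\mathbb C^4$, whence $2\le p\le5$. For $x'\in\ker q$ we have $\Phi(x')=0$, and $[\Phi(x+x'),H(x+x')]=0$ gives $[\Phi(x),H(x')]=0$ for all $x$. Two anticommuting involutions generate the algebra of one qubit, whose commutant contains only three independent traceless Hermitian matrices. Four of them generate all $4\times4$ matrices. Thus $d\le p+3$ for $p=2,3$, and $d=p$ for $p=4,5$. Both contradict $d\ge7$.

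So $\delta$ is semidefinite. Its zeros form a subspace $K$, and $\delta(x+k)=\delta(x)$ for $k\in K$. On a complement of $K$, every nonzero $M(x)$ is invertible. By the theorem of Adams, Lax, and Phillips \cite{ALP65}, a real space of complex Hermitian $4\times4$ matrices whose nonzero elements are invertible has dimension at most five. Hence $\dim K\ge2$.

For $k\in K$ the eigenvalues of $M(k)$ are $0,0,\ell\pm\sqrt q$. The sum of two nonproportional Hermitian matrices of rank one has rank two, so there is $k_0\in K$ with $\rank M(k_0)=2$. Let $M_0(x)$ be the compression of $M(x)$ to the kernel of $M(k_0)$. We evaluate (\ref{eq:III}) at the point $k_0+\varepsilon x$ with $m=\varepsilon\mu$. The terms of order $\varepsilon^2$, divided by the nonzero number $\ell(k_0)^2-q(k_0)$, give $\det(\mu-M_0(x))=\mu^2$. Therefore $M_0\equiv0$.

The whole family now has the form (\ref{eq:block}) in a fixed basis, and (\ref{eq:lq}) and (\ref{eq:cond}) hold. In particular, $|\det Y|=|\delta|$. The first row of $Y$ is thus an injective map from a complement of $K$ to $\mathbb C^2$, so $\dim K\ge d-4\ge3$.

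\begin{lemma}
\label{lem:YK}
The block $Y$ vanishes on $K$.
\end{lemma}
\begin{proof}
Suppose $Y(k_1)\ne0$ for some $k_1\in K$. This matrix is singular. Choose orthonormal bases in the two blocks so that its only nonzero entry is $Y_{12}$. Since $|\det Y(x+\tau k_1)|$ does not depend on $\tau$, we get $Y_{21}\equiv0$ and $|Y_{11}Y_{22}|=|\delta|$. So $Y_{11}$ is injective on a complement of $K$, and $\dim K\ge5$.

For $x\notin K$ and $k\in K$, the product $Y_{11}Y_{22}$ at $x+\tau k$ is a polynomial in $\tau$ of constant nonzero modulus. Both of its factors are therefore constant, that is, $Y_{11}=Y_{22}=0$ on $K$. The principal minor of $M(k)$ with indices $1,2,4$ equals $-P_{22}|Y_{12}|^2$. It vanishes on $K$ because $\rank M(k)\le2$, and so $P_{22}=0$ on $K$.

An element of $K$ is thus determined by $(P_{11},P_{12},Y_{12})\in\mathbb R\times\mathbb C\times\mathbb C$, and all values occur because $\dim K\ge5$. We can therefore take $x\notin K$ with $Y_{12}(x)\ne0$ and then vary $P_{12}$ alone. The trace in (\ref{eq:cond}) depends on $P_{12}$ through the term $-2\,{\rm Re}(P_{12}Y_{22}Y_{12}^*)$, which is not constant. This is a contradiction. \qed
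\end{proof}

It follows that $K=\ker Y$ and that $P$ is injective on $K$. Put $\Sigma=S+\delta$. This matrix does not change under translations by $K$, so (\ref{eq:cond}) gives
\begin{equation}
\label{eq:orth}
 \Tr\bigl[\Sigma(x)\adj P(k)\bigr]=0\qquad\hbox{for all $x$ and all $k\in K$}.
\end{equation}
The pairing here is nondegenerate on the four-dimensional space of Hermitian $2\times2$ matrices.

If $\Sigma\equiv0$, then $YY^\dagger$ is scalar. The blocks $Y$ form a space of dimension $d-\dim K\ge3$. By Lemma~\ref{lem:quat}, a change of basis in the second block puts the family inside ${\cal Q}_8$.

If $\Sigma\not\equiv0$, then (\ref{eq:orth}) forces $\dim K=3$ and $\Sigma=\varphi(x)\Sigma_0$. Here $\varphi$ is a nonzero real quadratic form and $\Sigma_0\ne0$ is a constant Hermitian matrix, which we take to be diagonal. The condition $\det(\Sigma-\delta)=\delta^2$ becomes
\[
 \varphi\det\Sigma_0=\delta\Tr\Sigma_0 .
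\]
The trace and determinant of $\Sigma_0$ cannot both vanish, so neither does, and we may normalize $\varphi=\delta$. Then $\det(\Sigma_0-1)=1$, so $\Sigma_0-1={\rm diag}(1/\gamma,\gamma)$ with a real $\gamma\ne0,-1$. The second condition in (\ref{eq:cond}) now reads $P_{22}=-\gamma P_{11}$, and $\gamma\ne1$ because $\Tr P=2\ell\not\equiv0$.

Put $\Delta={\rm diag}(1,-\gamma)$. We have shown that the diagonal part of $P$ is a multiple of $\Delta$ and that $YY^\dagger=(\delta/\gamma)\Delta^2$. Since $|\gamma|\ne1$, the matrix $\Delta$ is proportional to $\kappa+\sigma_z$ with $\kappa>0$, after interchanging the first two basis vectors if necessary. Lemma~\ref{lem:quat}, applied to the matrices $\Delta^{-1}Y$, brings the family to the form (\ref{eq:Q7}).

{\em So a family of type III with $d\ge7$ is equivalent to a subfamily of ${\cal Q}_8$ or to some ${\cal Q}_7(\kappa)$.}

%======================================================================
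\section{Classification of solvable families}
\label{sect:class}
Sections~\ref{sect:I}--\ref{sect:III} show that our list of models is complete. It remains to check that no member of the list is equivalent to a subfamily of another.

The cubic form $r$ vanishes on ${\cal F}_{10}$, ${\cal F}_9$, ${\cal F}_8$ and not on the other families. Together with the dimensions, this separates the two groups. In the coordinates (\ref{eq:A}), both ${\cal F}_9$ and ${\cal F}_8$ contain all the forms $e^3\wedge e^j$, so they have no common null vector. A four-dimensional subspace on which these forms vanish lies in $\ker e^3$. Its projection to $\langle e_4,e_5,e_6\rangle$ then has dimension at least two, and one of the three forms corresponding to ${\bf B}_2$ is nonzero on it. So ${\cal F}_8$ does not fit into ${\cal F}_9$ either.

On ${\cal Q}_8$ the cubic $r=8h|{\bf b}|^2$ is a function of four linear forms. On ${\cal X}_7$ and ${\cal Q}_7(\kappa)$ it requires seven, by (\ref{eq:X7}) and (\ref{eq:Q7q}). Hence neither of these fits into ${\cal Q}_8$. The quadratic factor of $r$ is indefinite for ${\cal X}_7$ and definite for ${\cal Q}_7(\kappa)$. Finally, for ${\cal Q}_7(\kappa)$ the cubic determines the hyperplane $a=0$, and determines $q$ up to a factor. On this hyperplane
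\[
 s=b^2+c^2+2(\kappa^2+1)w,\qquad q=b^2+c^2+4w .
\]
The eigenvalues of $s$ relative to $q$ are $1$ (twice) and $(\kappa^2+1)/2$ (four times), and their ratio determines $\kappa$. We have proved our main result.

\begin{theorem}
\label{th:main}
A linear family of two-qubit Hamiltonians with at least seven parameters is solvable in square radicals if and only if it is equivalent to a subfamily of one of
\[
 {\cal F}_{10},\quad{\cal F}_9,\quad{\cal F}_8,\quad{\cal Q}_8,\quad{\cal X}_7,\quad
 {\cal Q}_7(\kappa)\ \ (\kappa>0).
\]
These families are maximal and pairwise inequivalent. In particular, a solvable family has at most ten parameters, and it has ten only if it is equivalent to ${\cal F}_{10}$.
\end{theorem}

We turn to the setting of \cite{Y20}, where a family is spanned by some of the fifteen products $\sigma_\alpha\otimes\sigma_\beta\ne1$. Here no restriction on $d$ is needed. By (\ref{eq:A}), the products are the edges of the complete graph $K_6$, and two different products commute exactly when their edges are disjoint. A family is then a graph on six vertices. The monomials of the Pfaffian correspond to its perfect matchings, so the family is of type I if and only if there is no perfect matching.

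Suppose that a solvable graph has a perfect matching. The Pfaffian has degree at most one in each variable, so it is not divisible by a nonzero nonnegative quadratic form. The family is therefore of type II. On the span of the three commuting products of the matching, the roots of (\ref{eq:R}) are $4x_1^2$, $4x_2^2$, $4x_3^2$. Since $4\ell^2$ is a root, we may assume $\ell=\pm x_1$ there. At the first of these products, $\ell=\pm1$ and the energies are $1,1,-1,-1$, so $q_1=q_2=0$. By Lemma~\ref{lem:gap} this product commutes with the family. The graph thus lies in $K_2\cup K_4$, which is one of the fifteen families of \cite{Y20}.

By Tutte's theorem \cite{T47}, a graph has no perfect matching if and only if the deletion of some $j$ vertices leaves more than $j$ components of odd order. On six vertices, parity then gives at least $j+2$ such components, so $j\le2$. After merging surplus components, their orders are $(5,1)$ or $(3,3)$ for $j=0$, $(3,1,1)$ for $j=1$, and $(1,1,1,1)$ for $j=2$. Inserting all the permitted edges gives the four graphs of type I in Table~\ref{tab:pauli}. Adding an edge to any graph of the table produces a connected graph with a perfect matching, which is not solvable. This proves the following statement.

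\begin{theorem}
\label{th:pauli}
There are exactly 106 maximal sets of Pauli products whose linear span is solvable in square radicals. They are listed in Table~\ref{tab:pauli}.
\end{theorem}

\begin{table}[t]
\caption{Maximal solvable sets of Pauli products. The sign $\vee$ joins every vertex on its left to every vertex on its right}
\label{tab:pauli}
\begin{tabular}{lcccc}
\hline\noalign{\smallskip}
Graph&Parameters&Number of sets&Type&Equivalent to\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$K_5\cup K_1$&10&6&I&${\cal F}_{10}$\\
$K_2\vee4K_1$&9&15&I&${\cal F}_9$\\
$K_1\vee(K_3\cup2K_1)$&8&60&I&${\cal F}_8$\\
$K_2\cup K_4$&7&15&II&${\cal X}_7$\\
$K_3\cup K_3$&6&10&I&uncoupled spins\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

%======================================================================
\section{Thermal entanglement of the ten-parameter model}
\label{sect:ent}
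Nonlocal unitary transformations change quantum correlations, so we now work in the physical spin basis. Assume that there is a unit vector $\bf n$ with
\begin{equation}
\label{eq:n}
 J{\bf n}=0,\qquad{\bf B}_2\times{\bf n}=0,
\end{equation}
or that the same holds with the spins interchanged. This covers all six ten-parameter families of Table~\ref{tab:pauli}. It also covers every Hamiltonian of ${\cal F}_8$, for which one takes $\bf n$ in the $xy$ plane along ${\bf B}_1$.

By (\ref{eq:r}) the spectrum is symmetric. In the notation of Sect.~\ref{sect:sym},
\begin{equation}
\label{eq:rho}
 \rho=\frac1{2Z}\sum_\pm\Bigl(1\pm\frac W\eta\Bigr)
 \Bigl(\cosh\frac{E_\pm}T-\frac H{E_\pm}\sinh\frac{E_\pm}T\Bigr),
 \qquad Z=2\sum_\pm\cosh\frac{E_\pm}T ,
\end{equation}
where the cases $\eta=0$ and $E_-=0$ are understood as limits. Wootters' formula \cite{W98} gives the concurrence as
\[
 C=\max\{0,\sqrt{\lambda_1}-\sqrt{\lambda_2}-\sqrt{\lambda_3}-\sqrt{\lambda_4}\}.
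\]
Here $\lambda_1\ge\dots\ge\lambda_4$ are the eigenvalues of $\rho\tilde\rho$, and $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$.

The spin flip reverses the fields and preserves $J$. Under (\ref{eq:n}), conjugation by $N={\bf n}\cdot\vec\sigma_2$ preserves the fields and reverses $J$. Hence $\tilde H=-NHN$ and
\[
 Z^2\rho\tilde\rho=e^{-H/T}Ne^{H/T}N .
\]
Conjugation by $N$ turns this matrix into its inverse. Its eigenvalues are positive, so $\lambda_1\lambda_4=\lambda_2\lambda_3=Z^{-4}$.

Put $X_+=\lambda_1+\lambda_4$, $X_-=\lambda_2+\lambda_3$, and $\tau_j=\Tr[(\rho\tilde\rho)^j]$. Then $X_+\ge X_-$, $\tau_1=X_++X_-$, and $\tau_2=X_+^2+X_-^2-4Z^{-4}$. Therefore
\begin{equation}
 X_\pm=\tfrac12\Bigl(\tau_1\pm\sqrt{2\tau_2-\tau_1^2+8Z^{-4}}\Bigr)
\end{equation}
and
\begin{equation}
\label{eq:C}
 C=\max\Bigl\{0,\ \sqrt{X_+-2Z^{-2}}-\sqrt{X_-+2Z^{-2}}\Bigr\}.
\end{equation}
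The two traces are explicit by (\ref{eq:rho}). The state is entangled if and only if $X_+-X_->4Z^{-2}$, that is,
\begin{equation}
 Z^4(2\tau_2-\tau_1^2)>8 .
\end{equation}

As a check, take $H=J_0(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)$. Then $Z^2X_+=2\cosh(4J_0/T)$ and $Z^2X_-=2$, and (\ref{eq:C}) returns the known value \cite{W01}
\[
 C=\max\Bigl\{0,\ \frac{\sinh(2|J_0|/T)-1}{\cosh(2J_0/T)+1}\Bigr\}.
\]
By continuity, the Gibbs states are entangled on a nonempty open subset of ${\cal F}_{10}$.

Formula~(\ref{eq:C}) cannot be obtained from the models of \cite{Y20,FY21} by local transformations. The X Hamiltonians satisfy $(J^t{\bf B}_1)\times{\bf B}_2=0$, the six separable models of \cite{Y20} have $\rank J\le1$, and the four models of \cite{FY21} have $|{\bf B}_1|=|{\bf B}_2|$. Each of these conditions is invariant under local unitary transformations, and a generic member of ${\cal F}_{10}$ violates all three. The same conclusion holds for the Gibbs states, because $\rho$ determines $H/T$.

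%======================================================================
\section{Results and perspectives}
\label{sect:concl}
We have determined all linear families of two-qubit Hamiltonians that have at least seven parameters and are solvable in square radicals. The fifteen families of \cite{Y20} form a single equivalence class among the maximal ones. There are also four larger classes and a continuum of seven-parameter classes, and no solvable family has more than ten parameters. Among the sets of Pauli products, those fifteen are completed by 91 further maximal sets, of which 81 have more than seven elements. For the six largest sets, the thermal concurrence is also expressed in square radicals.

Two questions remain. Outside the Pauli setting, we have not classified the maximal families with six or fewer parameters, although the reduction to three types in Sect.~\ref{sect:H} holds for them too. We have also not evaluated the quantum discord or the one-way work deficit of these models. Their Gibbs states are now explicit, but the optimization over measurements needs a separate study.

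\end{document}
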